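# Kähler quantization and reduction by penalized minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huebschmann's theorem that Kähler quantization commutes with reduction at a possibly singular zero level, for observables as well as for states. The observables are handled by a computation in one tangent space. To lift a reduced state, we minimize the Kempf–Ness function plus $\varepsilon$ times the squared norm of the group element, and let $\varepsilon$ tend to zero. The proof uses no holomorphic slice theorem, no semistable set, no stratification and no theory of singular complex spaces.

## Introduction

Let a compact Lie group $G$ act in a hamiltonian fashion on a quantizable Kähler manifold, and suppose that the action extends to $G^{\mathbb C}$. Restriction to the zero level of the momentum mapping $\mu$ gives a map $\rho$ from invariant quantum states to quantum states of the reduced space. The main result of Huebschmann's paper [12], its Theorems 3.6 and 3.8, has two parts. Invariant quantizable observables descend to quantizable observables, and $\rho$ intertwines the corresponding operators. When $\mu$ is proper, $\rho$ is an isomorphism. We prove both parts below (Theorems 4.1 and 4.3), with no regularity assumption on the zero level.

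In [12], the first part rests on the construction of the reduced prequantum module, and the second is deduced from Sjamaar's extension [18] of the Guillemin–Sternberg theorem [7]. That route identifies the reduced space with a complex analytic quotient of the semistable set. It needs the holomorphic slice theorem, proved in [18] with Hörmander's estimates (see also [8]), and Kirwan's analysis of the gradient flow of $|\mu|^2$ [14]. It also uses Roberts' coherence theorem [17], and the stratification and normality of the quotient. Other approaches have a different scope: Teleman's [20] is algebro-geometric, and the recent one of Hsiao–Huang–Ma–Marinescu [10] uses microlocal analysis and assumes a free action on the zero level.

Our argument stays on smooth manifolds. Let $R$ be the squared norm on the dual of the prequantum bundle, and view sections as functions $F$ on that bundle. The usual difficulty is that $g\mapsto R(gx)$ need not attain its infimum on $G^{\mathbb C}$. The function
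$$g\longmapsto R(gx)+\varepsilon|g|^2$$
does attain it, at a point which is unique modulo $G$ and depends smoothly on $x$. Evaluating $F(gx)$ at this point gives a smooth function $F_\varepsilon(x)$. When $F$ represents a reduced state, $|\bar\partial F_\varepsilon|^2$ is small compared with the Laplacian of the minimum value. Green's formula then shows that a weak limit of the $F_\varepsilon$ is holomorphic and agrees with $F$ over the zero level. Apart from elementary facts about compact groups and their complexifications, we use only weak compactness, Weyl's lemma and Riemann's removable singularity theorem.

Several ingredients come from earlier work.

- Minimization along complex orbits is due to Kempf–Ness [13] and, for plurisubharmonic functions, to Azad–Loeb [2].
- The Levi form of a fibrewise minimum is familiar from Kähler reduction [9] and from Loeb's version of Kiselman's minimum principle [16]. Adding a small exhaustion function is a known device in that context; see for example [6]. Degenerating Kähler structures are used in quantization in [3].
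- The injectivity of $\rho$ rests on the norm computation of [7].
- Recovering a section from two consecutive powers is a device found in [5] and [10].
- The reduced prequantum module is that of [12]. For related constructions see [4] and [19].

What appears to be new is the limiting argument of Section 3, which replaces the quotient theory.

## 1. Prequantization and the reduced data

**(1.1) The unreduced data.** Let $N$ be a Kähler manifold with complex structure $J$, Kähler form $\omega$ and metric $\omega(\cdot,J\cdot)$. Let $G$ be a compact Lie group, not necessarily connected. Suppose that $G^{\mathbb C}$ acts holomorphically on $N$ and that $G$ preserves $\omega$. For any action, we write $\zeta y$ for the value at $y$ of the vector field induced by $\zeta\in\mathfrak g^{\mathbb C}$. Let $\mu\colon N\to\mathfrak g^*$ be an equivariant momentum mapping. Our signs are
$$d\mu^\xi=\omega(\xi y,\cdot),\qquad df=-\omega(X_f,\cdot),\qquad \{f,\cdot\}=X_f .$$

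Let $\Lambda\to N$ be a prequantum bundle, that is, a hermitian line bundle with a hermitian connection $\nabla$ of curvature $-i\omega$. It is holomorphic, with $\bar\partial s(v)=\frac12(\nabla_vs+i\nabla_{Jv}s)$. Write $M$ for its smooth sections and $M^P$ for its holomorphic sections. A real function $f$ acts on $M$ by
$$\widehat f s=-i\nabla_{X_f}s+fs .$$
It is *quantizable* if $[X_f,\cdot]$ preserves the vector fields of type $(0,1)$.

As in [12], $G$ acts on $\Lambda$, preserving its structure, by Kostant's lift [15] associated with $\mu$. This means that, for $\xi\in\mathfrak g$ and $\ell\in\Lambda_y$, the vector $\xi\ell$ is the horizontal lift of $\xi y$ plus the vertical vector $i\mu^\xi(y)\ell$. Hence
$$\nabla_{\xi y}s=i\mu^\xi(y)\,s(y)\qquad(s\in M^G).\tag{1.1.1}$$
The vector fields $J\xi\ell$ are fibrewise linear and cover complete vector fields. They are therefore complete, and the lift extends to a holomorphic action of $G^{\mathbb C}$ (cf. [7, §5] and [18, §1.1]). "Invariant" will mean $G$-invariant.

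**(1.2) The reduced data.** We recall the definitions of [12]. Put $Z=\mu^{-1}(0)$ and $N^{\rm red}=Z/G$. Let $A=C^\infty(N^{\rm red})$ be the algebra of invariant smooth functions modulo those vanishing on $Z$. Let $M^{\rm red}$ be $M^G$ modulo the sections vanishing on $Z$. Classes are written $[f]$ and $[s]$. By Noether's theorem the flow of $X_f$ preserves $Z$ when $f$ is invariant, so the Poisson bracket descends to $A$ [1].

Let $\Omega^1$ be the module of formal differentials of $A$, modulo those which vanish at every point of $N^{\rm red}$, that is, which are annihilated by all point derivations. Its Lie bracket satisfies
$$[da,b\,dc]=\{a,b\}\,dc+b\,d\{a,c\}.\tag{1.2.1}$$
The sum $A\oplus\Omega^1$ is a Lie–Rinehart algebra over $A$, with
$$[(a,db),(a',db')]=\bigl(\{b,a'\}+\{a,b'\}-\{b,b'\},\ d\{b,b'\}\bigr).\tag{1.2.2}$$
A *prequantum module* is a module over it, given by complex linear operators $\chi(a,\alpha)$, such that $\chi(a,0)=ia$. An element $a\in A$ is then represented by $\widehat a=-i\chi(a,da)$.

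The holomorphic functions on $N^{\rm red}$ are those induced locally by invariant holomorphic functions on open subsets of $N$. Accordingly, the reduced polarization $P^{\rm red}\subseteq\Omega^1\otimes\mathbb C$ is spanned by the elements $[u]\,d[h]$, where $u$ is an invariant bump function and $h$ is an invariant smooth function which is holomorphic near $\operatorname{supp}u$. An element $a\in A$ is *quantizable* if $[da,P^{\rm red}]\subseteq P^{\rm red}$.

For $z\in Z$, let $V_z\subseteq T_zN$ be the orthogonal complement of $\mathfrak g^{\mathbb C}z$.

**Lemma 1.3.** *Let $z\in Z$ have stabilizer $H\subseteq G$. Let $\lambda\colon T_zN\to\mathbb C$ be real linear, $H$-invariant, and zero on $\mathfrak gz$. Then $\lambda=dh(z)$ for an invariant smooth function $h$. If $\lambda$ is complex linear, $h$ can be taken holomorphic near $Gz$.*

*Proof.* For the first assertion, use $\lambda$ as a fibrewise linear function on a tubular neighbourhood $G\times_H(\mathfrak gz)^\perp$ of $Gz$, and cut off.

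For the second, let $\mathfrak m$ be an $H$-invariant complement of $\mathfrak h$ in $\mathfrak g$. Since $\mu$ vanishes on $Gz$, the space $\mathfrak gz$ is isotropic, hence orthogonal to $J\mathfrak gz$. Thus $T_zN\cong\mathfrak m^{\mathbb C}\oplus V_z$. Averaging a chart over $H$ yields an $H$-equivariant local biholomorphism $\varphi\colon(T_zN,0)\to(N,z)$ tangent to the identity. Then $(\zeta,v)\mapsto\exp(\zeta)\varphi(v)$ parametrizes a neighbourhood of $z$ by a neighbourhood of $0$ in $\mathfrak m^{\mathbb C}\oplus V_z$. Put
$$h(\exp(\zeta)\varphi(v))=\lambda(v).$$
This function is holomorphic and $H$-invariant, and $dh(z)=\lambda$.

For $g$ near $1$, write $g\exp\zeta=\exp\zeta'\exp\eta$ with $\zeta'\in\mathfrak m^{\mathbb C}$ and $\eta\in\mathfrak h^{\mathbb C}$ small. By analytic continuation from $\mathfrak h$, the element $\exp\eta$ commutes with $\varphi$ and preserves $\lambda$. So $h(gy)=h(y)$ for $y$ near $z$ and $g$ near $1$, and hence also for $g$ near $H$. If $U$ is a small neighbourhood of $z$, every $g\in G$ with $gU\cap U\ne\emptyset$ is near $H$. Therefore $h|_U$ extends invariantly to $GU$, and we cut off. ∎

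## 2. The reduced prequantum module

**Proposition 2.1.** *The formula*
$$\chi\Bigl([a],\sum[u_j]\,d[f_j]\Bigr)[s]=\Bigl[ias+\sum u_j\nabla_{X_{f_j}}s\Bigr]\tag{2.1.1}$$
*defines a prequantum module structure on $M^{\rm red}$.*

*Proof.* Let $f$ and $s$ be invariant. If $s$ vanishes on $Z$, so does $\nabla_{X_f}s$, because the flow of $X_f$ preserves $Z$. So the right-hand side does not depend on the representative of $[s]$.

Now fix $s$ and a point $z\in Z$ with stabilizer $H$, and identify $\Lambda_z$ with $\mathbb C$. By (1.1.1), the form $v\mapsto\nabla_vs$ on $T_zN$ vanishes on $\mathfrak gz$. By Lemma 1.3, its average under the action of $H$ on $T_zN$ is $dq(z)$ for an invariant function $q$. For every invariant $f$ the vector $X_f(z)$ is fixed by $H$, whence
$$(\nabla_{X_f}s)(z)=dq(X_f(z))=\{[f],[q]\}(Gz).$$
As a function of $[f]$, this is a point derivation of $A$. So the value at $z$ of the right-hand side of (2.1.1) depends only on $[a]$ and on the class of $\sum[u_j]\,d[f_j]$ in $\Omega^1$. Thus $\chi$ is well defined.

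The module axioms hold already for the operators on $M^G$. They are the Leibniz rule and, for (1.2.2), the curvature identity $[\nabla_{X_b},\nabla_{X_{b'}}]=\nabla_{X_{\{b,b'\}}}-i\{b,b'\}$. ∎

This is the structure called $\chi^{\rm red}$ in [12].

## 3. Invariant holomorphic extension

**(3.1) Levi metrics.** Embed $G$ in some $\mathrm{SU}(n)$. Then $G^{\mathbb C}=G\exp(i\mathfrak g)$ is a closed complex subgroup of $\mathrm{SL}(n,\mathbb C)$, and $|g|^2=\operatorname{tr}(gg^*)$ is a proper function on it.

A strictly plurisubharmonic function $\Phi$ on a complex manifold defines the *Levi metric* $|w|^2=\sum\Phi_{j\bar k}w_j\bar w_k$. We write $\langle\cdot,\cdot\rangle$ for the real inner product. Suppose that $G^{\mathbb C}$ acts holomorphically and that $\Phi$ is invariant. Then, for $\xi\in\mathfrak g$,
$$\text{the function } y\mapsto d\Phi(J\xi y)\text{ has gradient }4J\xi y .\tag{3.1.1}$$
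Indeed, let $a_j$ be the holomorphic components of $J\xi y$. By invariance this real function equals $2\sum a_j\Phi_j$, and applying $\bar\partial$ gives (3.1.1). In particular, $t\mapsto\Phi(\exp(it\xi)y)$ is convex, with positive second derivative if $\xi y\neq0$.

**Theorem 3.2.** *Let $G^{\mathbb C}$ act holomorphically on a complex manifold $Y$. Let $R\geq0$ be a smooth invariant strictly plurisubharmonic function on $Y$. Give $Y$ the Levi metric of $R$, and put*
$$K=\{y\in Y:\ dR(\mathfrak g^{\mathbb C}y)=0\}.$$
*Let $F\colon Y\to\mathbb C$ be smooth and invariant, and suppose that*

(i) *$\bar\partial F(v)=0$ whenever $y\in K$ and $v\in T_yY$ is orthogonal to $\mathfrak g^{\mathbb C}y$;*

(ii) *for all $c,\delta>0$, the function $F$ is bounded on $\{R\le c\}$ and the set $\{R\le c,\ |\bar\partial F|\geq\delta\}$ is compact.*

*Then some invariant holomorphic function on $Y$ agrees with $F$ on $K$.*

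*Proof. Step 1: minimization.* For $0<\varepsilon\le1$, define on $Y\times G^{\mathbb C}$
$$\Phi(x,g)=R(gx)+\varepsilon|g|^2 .$$
Given a tangent vector $(w,\gamma)$ at $(x,g)$, let $v$ be its image at $y=gx$ under the action map. The Levi form of $\Phi$ on $(w,\gamma)$ is $|v|^2+\varepsilon|\gamma|^2$, which is positive definite. The group $G^{\mathbb C}$ acts freely by left multiplication on the second factor. Its orbits are the fibres $\{x\}\times G^{\mathbb C}$, and $G$ preserves $\Phi$.

On each fibre $\Phi$ is proper, so it has a minimum, at $g$ say. Every element of $G^{\mathbb C}$ has the form $\kappa\exp(i\xi)g$ with $\kappa\in G$ and $\xi\in\mathfrak g$. By strict convexity, the critical points of $\Phi$ on the fibre therefore form the single orbit $Gg$.

Let $\Sigma\subseteq Y\times G^{\mathbb C}$ be the set of all these minima. It is the common zero set of the functions in (3.1.1). Hence it is a submanifold, with normal space $J\mathfrak g\cdot(x,g)$. This space is tangent to the fibre, so $\Sigma\to Y$ is a submersion. We obtain smooth functions on $Y$ by setting
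$$R_\varepsilon(x)=\Phi(x,g),\qquad F_\varepsilon(x)=F(gx),\qquad (x,g)\in\Sigma .$$
They are invariant, because $\Phi(\kappa x,g\kappa^{-1})=\Phi(x,g)$ for $\kappa\in G$. Comparison with $g=1$ gives
$$0\le R(gx)\le R_\varepsilon(x)\le R(x)+n\varepsilon .\tag{3.2.1}$$

Let $(x,g)\in\Sigma$ and $w\in T_xY$, and let $(w,\gamma)$ be the lift of $w$ orthogonal to the fibre. We claim that
$$\bar\partial F_\varepsilon(w)=\bar\partial F(v),\qquad \operatorname{Levi}R_\varepsilon(w)=|v|^2+\varepsilon|\gamma|^2 .\tag{3.2.2}$$
The orthogonal complement of the fibre is a complex subspace tangent to $\Sigma$. Choose a local section $\sigma$ of $\Sigma\to Y$ through $(x,g)$ which is tangent to this subspace there. Then $d\sigma(x)$ is complex linear, and the first formula follows. Along $\Sigma$, the form $d\Phi$ vanishes on the fibres, so it equals the pull-back of $dR_\varepsilon$. Taking $(1,0)$-parts gives $\sigma^*\partial\Phi=\partial R_\varepsilon$ near $x$. Applying $d$ and evaluating at $x$ gives the second formula.

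*Step 2: the penalty is small.* We show that $a=\varepsilon|g|^2$ tends to $0$ with $\varepsilon$, uniformly for $(x,g)\in\Sigma$ with $R(x)\le c$.

We may take $g=\exp(i\xi)$. Let $b_1,\dots,b_n>0$ be the eigenvalues of $g^2$, and put $r(t)=R(\exp(it\xi)x)$. The function $r(t)+\varepsilon\sum b_j^t$ is minimal at $t=1$. The convexity of $b\log b$ and of $r$ gives
$$a\log\frac a{n\varepsilon}\ \le\ \varepsilon\sum b_j\log b_j\ =\ -r'(1)\ \le\ r(0)-r(1)\ \le\ c .$$
So $a$ cannot stay away from $0$ as $\varepsilon\to0$.

*Step 3: the main estimate.* Given $c,\delta>0$, we claim that, for all small $\varepsilon$,
$$|\bar\partial F_\varepsilon(w)|^2\le\delta^2\operatorname{Levi}R_\varepsilon(w)\qquad(w\in T_xY,\ R(x)\le c).\tag{3.2.3}$$
Suppose not. By (3.2.2), along a sequence $\varepsilon\to0$ there are data $x,g,y,v,\gamma$ as above with
$$|v|^2+\varepsilon|\gamma|^2=1,\qquad|\bar\partial F(v)|\geq\delta .$$
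By (3.2.1) and (ii), we may assume that $(y,v)$ converges to some $(y_0,v_0)$. Let $\zeta\in\mathfrak g^{\mathbb C}$. Since $g$ is critical and $(w,\gamma)$ is orthogonal to the fibre,
$$|dR(\zeta y)|=2\varepsilon|\langle g,\zeta g\rangle|\le2a|\zeta|,\qquad
|\langle v,\zeta y\rangle|=\varepsilon|\langle\gamma,\zeta g\rangle|\le\sqrt a\,|\zeta| .$$
By Step 2, $y_0\in K$ and $v_0\perp\mathfrak g^{\mathbb C}y_0$. As $|\bar\partial F(v_0)|\geq\delta$, this contradicts (i).

*Step 4: the limit is holomorphic.* Take coordinates $z_1,\dots,z_m$ centred at any $x_0\in Y$ and defined near the closed ball of radius $2$. From now on norms are euclidean, $B_r$ is the ball of radius $r$, "av" denotes the average, and constants $C$ do not depend on $r$ or $\varepsilon$.

Put $S(t)=\operatorname{av}_{\partial B_t}R_\varepsilon$. Green's formula says that $S'(t)=\frac t{2m}\operatorname{av}_{B_t}\Delta R_\varepsilon$. Since $\Delta R_\varepsilon\geq0$, the function $S$ is increasing, and integration over $r\le t\le2r$ gives
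$$r^2\operatorname{av}_{B_r}\Delta R_\varepsilon\le C\,(S(2r)-S(0)).$$
Summing (3.2.3) over the coordinate directions, we find numbers $\delta_\varepsilon\to0$ such that
$$\operatorname{av}_{B_r}|\bar\partial F_\varepsilon|^2\le\delta_\varepsilon^2\,\frac{S(2r)-S(0)}{r^2}\qquad(0<r\le1).\tag{3.2.4}$$
Taking $r=1$ and using (3.2.1), we see that $\bar\partial F_\varepsilon\to0$ in $L^2_{\rm loc}(Y)$.

By (3.2.1) and (ii), the $F_\varepsilon$ are locally uniformly bounded. So they converge weakly in $L^2_{\rm loc}(Y)$ along some sequence $\varepsilon\to0$. The limit $F_0$ is invariant and satisfies $\bar\partial F_0=0$ as a distribution. By Weyl's lemma it is holomorphic.

*Step 5: the limit agrees with $F$ on $K$.* Let $x_0\in K$. Since $\mathfrak g^{\mathbb C}$ consists of traceless matrices, $g=1$ is critical for $|g|^2$ as well as for $R(gx_0)$. Hence $(x_0,1)\in\Sigma$, and
$$F_\varepsilon(x_0)=F(x_0),\qquad R_\varepsilon(x_0)=R(x_0)+n\varepsilon .$$
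By (3.2.1) and Taylor's formula,
$$S(2r)-S(0)\le\operatorname{av}_{\partial B_{2r}}R-R(x_0)\le Cr^2 .$$
Thus (3.2.4) gives $\operatorname{av}_{B_r}|\bar\partial F_\varepsilon|\le C\delta_\varepsilon$ for *all* $0<r\le1$.

Put $E(r)=\operatorname{av}_{z\in B_1}F_\varepsilon(rz)$. This average is unchanged when $z$ is replaced by $e^{i\theta}z$. Differentiating in $\theta$ shows that $\sum z_j(\partial_jF_\varepsilon)(rz)$ and $\sum\bar z_j(\bar\partial_jF_\varepsilon)(rz)$ have the same average. Therefore
$$|E'(r)|=2\,\Bigl|\operatorname{av}_{z\in B_1}\sum\bar z_j(\bar\partial_jF_\varepsilon)(rz)\Bigr|\le C\delta_\varepsilon .$$
Integrating from $0$ to $1$ gives $|\operatorname{av}_{B_1}F_\varepsilon-F(x_0)|\le C\delta_\varepsilon$. In the limit, the mean value property yields $F_0(x_0)=\operatorname{av}_{B_1}F_0=F(x_0)$. ∎

## 4. Quantization

We return to the setting of Section 1. The reduced state space $(M^{\rm red})^{P^{\rm red}}$ consists of the classes annihilated by $\chi(0,\alpha)$ for all $\alpha\in P^{\rm red}$. For a generator $[u]\,d[h]$ of $P^{\rm red}$, the vector field $uX_h$ has type $(0,1)$. Hence $s\mapsto[s]$ defines the comparison map
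$$\rho\colon(M^P)^G\longrightarrow(M^{\rm red})^{P^{\rm red}} .$$

**Theorem 4.1** ([12, Theorem 3.6]). *Let $f$ be an invariant quantizable function on $N$. Then $[f]$ is quantizable, the operators $\widehat f$ and $\widehat{[f]}$ preserve the respective state spaces, and*
$$\rho(\widehat fs)=\widehat{[f]}\,\rho(s)\qquad(s\in(M^P)^G).$$

*Proof.* Let $T$ be a vector field of type $(0,1)$. Wherever a function $h$ is holomorphic,
$$T\{f,h\}=X_fTh-[X_f,T]h=0 .$$
So $\{f,h\}$ is holomorphic there too. For a generator $[u]\,d[h]$ of $P^{\rm red}$, formula (1.2.1) now gives
$$\bigl[d[f],[u]\,d[h]\bigr]=[\{f,u\}]\,d[h]+[u]\,d[\{f,h\}]\in P^{\rm red}.$$
Thus $[f]$ is quantizable.

The curvature identity gives $[\widehat f,\nabla_T]=-i\nabla_{[X_f,T]}$, so $\widehat f$ preserves $(M^P)^G$. By (2.1.1), $\widehat{[f]}\,[s]=[\widehat fs]$ for every $s\in M^G$, which is the asserted identity. Finally, taking $T=uX_h$ in the commutator formula gives $[\widehat{[f]},\chi(0,\alpha)]=-i\chi(0,[d[f],\alpha])$ for $\alpha\in P^{\rm red}$. So $\widehat{[f]}$ preserves the reduced state space. ∎

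**Lemma 4.2.** *Let $\mu$ be proper and $k\geq1$. An invariant holomorphic section $\tau$ of $\Lambda^{\otimes k}$ which vanishes on $Z$ is zero.*

*Proof.* Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. If $\tau\neq0$, then $|\tau|$ has a positive maximum on some compact set $\{|\mu|\le c\}$, at $y$ say. Then $\xi=\mu(y)\neq0$. Put $v=-J\xi y$. By (1.1.1) for $\Lambda^{\otimes k}$ and holomorphy, $\nabla_v\tau=k|\xi|^2\tau(y)$. So $|\tau|^2$ has positive derivative along $v$, and in particular $v\ne0$. But $|\mu|^2$ has derivative $2\,d\mu^\xi(v)=-2|v|^2<0$ along $v$. This contradicts the choice of $y$. ∎

**Theorem 4.3** ([12, Theorem 3.8], after [18]). *If $\mu$ is proper, then $\rho$ is an isomorphism.*

*Proof.* Lemma 4.2 gives injectivity. Let $[s]$ be a reduced state. Since $Z$ is compact, we may choose $s$ with compact support. We first show that
$$\bar\partial s(v)=0\qquad\text{if } z\in Z,\ s(z)\ne0,\ v\in V_z .\tag{4.3.1}$$
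The stabilizer $H$ of $z$ fixes $s(z)$, so it acts trivially on $\Lambda_z$. Hence the form $\bar\partial s$ on $T_zN$ is $H$-invariant, and by averaging we may assume that $H$ fixes $v$. The form $-\omega(v+iJv,\cdot)$ is then complex linear, $H$-invariant, and zero on $\mathfrak gz$. Lemma 1.3 provides a generator $[u]\,d[h]$ of $P^{\rm red}$ with $u(z)=1$ and $X_h(z)=v+iJv$. This generator annihilates $[s]$, which proves (4.3.1).

Let $p\colon Y\to N$ be the dual bundle $\Lambda^*$ with its zero section removed, and let $R(x)=|x|^2$. The curvature condition reads $i\partial\bar\partial\log R=p^*\omega$. So $R$ is strictly plurisubharmonic, with Levi metric
$$|v|^2=R\,\bigl(\tfrac12|p_*v|^2+|\partial\log R(v)|^2\bigr).\tag{4.3.2}$$
The description of the lift in (1.1) gives $dR(J\xi x)=2\mu^\xi(px)R(x)$. Hence $K=p^{-1}(Z)$. At $x\in K$ the form $\partial R$ vanishes on $\mathfrak g^{\mathbb C}x$. By (4.3.2), a vector $v\in T_xY$ is then orthogonal to $\mathfrak g^{\mathbb C}x$ exactly when $p_*v\in V_{px}$.

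For $k=2,3$, consider the invariant function $F(x)=x(s(px))^k$. It satisfies
$$\bar\partial F(v)=k\,x(s(px))^{k-1}\,x\bigl(\bar\partial s(p_*v)\bigr).$$
So (4.3.1) gives hypothesis (i) of Theorem 3.2. Hypothesis (ii) holds because $F$ is supported over a compact subset of $N$, and because $|F|\le CR^{k/2}$ and $|\bar\partial F|\le CR^{(k-1)/2}$.

Let $F_0$ be the holomorphic function provided by Theorem 3.2. The function
$$x\longmapsto\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}F_0(e^{i\theta}x)\,d\theta$$
is invariant, holomorphic, homogeneous of degree $k$ on the fibres, and equal to $F$ on $K$. It thus defines an invariant holomorphic section $\tau_k$ of $\Lambda^{\otimes k}$ with $\tau_k=s^k$ on $Z$.

By Lemma 4.2, $\tau_3^2=\tau_2^3$. Put $\tau=\tau_3/\tau_2$ where $\tau_2\ne0$, and $\tau=0$ elsewhere. This invariant section of $\Lambda$ is continuous, since $|\tau|^2=|\tau_2|$. By Riemann's removable singularity theorem it is holomorphic. It equals $s$ on $Z$, so $\rho(\tau)=[s]$. ∎

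**Remark 4.4.** Holomorphic functions on $N^{\rm red}$ are often described as invariant holomorphic functions on saturated open subsets of the semistable set [8], [18]. This gives the same germs as (1.2), but our proofs do not depend on that comparison. They use only two properties of the functions $h$. The first is stability under $\{f,\cdot\}$, and the proof of Theorem 4.1 applies to either description. The second is the holomorphic part of Lemma 1.3. It says that $P^{\rm red}$ induces the Kähler polarization on each stratum, which is part of the definition of a stratified Kähler polarization [11].

**Remark 4.5.** Proposition 3.7 of [12] identifies reduced states with holomorphic sections of a sheaf on the complex quotient, so that [18] can be applied. Our proof does not need that step, nor the costratified structures of [12]. As in [12], the isomorphism $\rho$ is one of complex vector spaces, and unitarity is not asserted.

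## 5. Fock spaces

The examples in Section 4 of [12] start from a unitary representation $N=W$ of $G$ with its quadratic momentum mapping. This mapping need not be proper, but Theorem 3.2 still shows that $\rho$ is an isomorphism.

The ground state $\psi_0$ is an invariant holomorphic section without zeros. So every stabilizer acts trivially on its fibre of $\Lambda$, and the proof of (4.3.1) applies at all points of $Z$. Given a reduced state $[s]$, take $Y=W$, $R(z)=|z|^2$ and $F=s/\psi_0$. Then $K=Z$, hypothesis (i) holds, and (ii) is automatic because $R$ is proper. Hence $\rho$ is surjective.

An invariant holomorphic function on $W$ is constant on the closure of each $G^{\mathbb C}$-orbit, and a point of least norm in that closure lies in $Z$. Hence $\rho$ is injective.

## References

1. J. M. Arms, R. Cushman and M. J. Gotay, *A universal reduction procedure for Hamiltonian group actions*, in: The Geometry of Hamiltonian Systems, MSRI Publ., Springer, 1991, 33–51.
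2. H. Azad and J.-J. Loeb, *Plurisubharmonic functions and the Kempf–Ness theorem*, Bull. London Math. Soc. **25** (1993), 162–168.
3. T. Baier, C. Florentino, J. M. Mourão and J. P. Nunes, *Toric Kähler metrics seen from infinity, quantization and compact tropical amoebas*, J. Differential Geom. **89** (2011), 411–454.
4. L. Bates, R. Cushman, M. Hamilton and J. Śniatycki, *Quantization of singular reduction*, Rev. Math. Phys. **21** (2009), 315–371.
5. A. Galasso, *Scaling limits for equivariant Szegő kernels near a singular point of the moment map and applications to Kähler reduction*, arXiv:2611.30311.
6. B. Gilligan, *The holomorphic reduction of pseudoconvex homogeneous manifolds*, arXiv:2611.24922.
7. V. Guillemin and S. Sternberg, *Geometric quantization and multiplicities of group representations*, Invent. Math. **67** (1982), 515–538.
8. P. Heinzner and F. Loose, *Reduction of complex Hamiltonian $G$-spaces*, Geom. Funct. Anal. **4** (1994), 288–297.
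9. N. J. Hitchin, A. Karlhede, U. Lindström and M. Roček, *Hyperkähler metrics and supersymmetry*, Comm. Math. Phys. **108** (1987), 535–589.
10. C.-Y. Hsiao, R.-T. Huang, X. Ma and G. Marinescu, *Quantization commutes with reduction for embeddable CR reductions*, arXiv:2610.05508.
11. J. Huebschmann, *Kähler spaces, nilpotent orbits, and singular reduction*, Mem. Amer. Math. Soc. **172** (2004), no. 814.
12. J. Huebschmann, *Kähler quantization and reduction*, J. reine angew. Math. **591** (2006), 75–109; arXiv:math/0207166. Numbering follows the version of April 5, 2004.
13. G. Kempf and L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. **732**, Springer, 1979, 233–244.
14. F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.
15. B. Kostant, *Quantization and unitary representations*, Lecture Notes in Math. **170**, Springer, 1970, 87–207.
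16. J.-J. Loeb, *Action d'une forme réelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques*, Ann. Inst. Fourier **35** (1985), 59–97.
17. M. Roberts, *A note on coherent $G$-sheaves*, Math. Ann. **275** (1986), 573–582.
18. R. Sjamaar, *Holomorphic slices, symplectic reduction and multiplicities of representations*, Ann. of Math. **141** (1995), 87–129.
19. J. Śniatycki, *Geometric quantization of algebraic reduction*, arXiv:math/0609727.
20. C. Teleman, *The quantization conjecture revisited*, Ann. of Math. **152** (2000), 1–43.
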